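\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}
 {\endinnercustomthm}

\renewcommand{\phi}{\varphi}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\tT}{\widetilde{\T}}
\newcommand{\tL}{\widetilde{\L}}
\newcommand{\tF}{\widetilde{\F}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tDelta}{\widetilde{\Delta}}
\newcommand{\tGamma}{\widetilde{\Gamma}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
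\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\ob}{\mathrm{Ob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cj}[2]{{}^{#1}\!#2}

\title{Extending automorphisms of linking systems by monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henke proved that two linking systems, or two linking localities, over a saturated fusion system $\F$ have isomorphic automorphism groups if their object sets are $\Aut(\F)$-invariant. We give a short proof of this theorem. The main point is to extend an automorphism to a new object $P$. The morphisms from $P$ to the old objects form a preordered set with an explicit contraction, and their possible images form a local system on it. The extension is the unique section of this local system which preserves the inclusion of $P$ in the Sylow subgroup. That it is a functor follows from connectedness.
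\end{abstract}

\maketitle

\section{Introduction}

A saturated fusion system $\F$ over a finite $p$-group $S$ is modelled on the conjugation maps between subgroups of a Sylow $p$-subgroup of a finite group. To attach a classifying space to $\F$, Broto, Levi and Oliver \cite{BLO} introduced centric linking systems, whose morphisms play the role of the conjugating elements. These categories exist and are unique by a theorem of Chermak \cite{Ch}; see also \cite{Ol13,GL16}.

\smallskip

Extension problems call for object sets other than the set of centric subgroups. Quasicentric objects are admitted in \cite{BCGLO,Ol10}, and Henke \cite{He19} gave the still more general definition of a linking system which is used here. Her linking systems are transporter systems in the sense of Oliver and Ventura \cite{OV}, and their counterparts among Chermak's localities are called linking localities. The purpose of this paper is to give a simpler proof of the following two forms of the main theorem of \cite{He20}. In both, $\F$ is a saturated fusion system over $S$.

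\begin{customthm}{A.1}[Henke]\label{T:A1}
Any two linking localities $(\L,\Delta,S)$ and $(\L^+,\Delta^+,S)$ over $\F$ with $\Aut(\F)$-invariant object sets have isomorphic automorphism groups. If moreover $\Delta\subseteq\Delta^+$ and $\L=\L^+|_\Delta$, then restriction to $\L$ is an isomorphism $\Aut(\L^+,\Delta^+,S)\to\Aut(\L,\Delta,S)$.
\end{customthm}

\begin{customthm}{A.2}[Henke]\label{T:A2}
Any two linking systems $\T$ and $\T^+$ associated to $\F$ with $\Aut(\F)$-invariant object sets have isomorphic automorphism groups. If moreover $\T$ is a full subcategory of $\T^+$, then restriction to $\T$ is an isomorphism $\Aut(\T^+)\to\Aut(\T)$.
\end{customthm}

We also obtain the versions for isomorphisms, which need no invariance hypothesis (Theorems~\ref{T:IsoT} and \ref{T:IsoL}), and the extension property for homomorphisms of partial groups \cite[Corollary~3.3]{He20} (Corollary~\ref{C:ExtL}). We do not revisit the applications of these results in \cite[Theorems~B and C]{He20}.

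\smallskip

The case of quasicentric objects is due to Andersen, Oliver and Ventura \cite[Lemma~1.17]{AOV}. Rigid automorphisms were treated by Glauberman and Lynd \cite{GL21}, using \cite[Theorem~5.15]{Ch}. For the general case, Henke fixes a representative of each new conjugacy class of objects, and a conjugating element for each member of the class. She defines the extension by a formula in these elements, and verifies by computations with words that the formula is consistent and multiplicative \cite[Lemma~3.1]{He20}. Theorem~\ref{T:A2} is then deduced by constructing localities from transporter systems.

\smallskip

Our definition of the extension involves no choices, and those computations disappear. Let $\alpha$ be given on $\T\subseteq\T^+$, and let $P$ be a new object. An extension must send the inclusion $P\to S$ to an inclusion. For a morphism $\psi$ of $\T$, its values at $\phi$ and at $\psi\phi$ determine each other. So its values can be propagated through the preordered set of all morphisms from $P$ to objects of $\T$. A zigzag of length three through $O_p(\Aut_{\T^+}(P))$ contracts this set, and hence the propagation is consistent. Compatibility with composition need only be checked at the inclusion, where it holds by definition. The statements about localities follow by applying the result to their transporter categories.

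\smallskip

The contraction is not new. It comes from Quillen's conical contraction of the poset of nontrivial $p$-subgroups \cite[Proposition~2.4]{Qu}, and arguments of this kind show that the radical objects determine the homotopy type of a linking or transporter system; see \cite[Section~3]{BCGLO}, \cite[Proposition~4.7]{OV} and \cite[Theorem~10.1]{GM}. What we add is its use for constructing the extension. We prove the contraction directly, and no topology is needed. The passage from unique extension of homomorphisms to bijectivity of restriction is as in \cite{He20}.

\smallskip

The assertions about restriction maps use only basic properties of transporter systems and localities. To compare systems which are not nested, one needs the uniqueness of linking systems, as in \cite{He20}. We use it once, in the last step, and only for centric objects. The existence of subcentric linking systems is not needed.

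\smallskip

\emph{Organization of the paper.} Section~\ref{S:Back} contains the definitions and the results we quote. The extension theorem is proved in Section~\ref{S:Ext}, and Theorems~\ref{T:A1} and \ref{T:A2} are deduced from it in Section~\ref{S:Iso}.

\section{Transporter systems and localities}\label{S:Back}

We follow \cite{AKO} for fusion systems. Maps are written on the left, and $\cj{g}{x}=gxg^{-1}$. A set of subgroups of $S$ is \emph{$\F$-closed} if it is closed under $\F$-conjugacy and overgroups. We write $\F^c$ for the set of centric subgroups and $\F^{cr}$ for the set of centric radical subgroups. The group $\Aut(\F)$ consists of the fusion preserving automorphisms of $S$.

\subsection{Transporter systems}

Let $\Delta$ be a non-empty $\F$-closed set. The category $\T_\Delta(S)$ has object set $\Delta$ and morphism sets $N_S(P,Q)=\{x\in S\colon \cj{x}{P}\leq Q\}$. A \emph{transporter system} associated to $\F$ \cite[Definition~3.1]{OV} is a finite category $\T$ with object set $\Delta$, together with functors
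\[\T_\Delta(S)\xrightarrow{\;\delta\;}\T\xrightarrow{\;\pi\;}\F\]
which fix the objects and satisfy the axioms below. We write $\delta_P=\delta_{P,P}$, $\pi_P=\pi_{P,P}$ and $\cj{\phi}{x}=\pi(\phi)(x)$. For $P\leq Q$, we call $\iota_P^Q=\delta_{P,Q}(1)$ an \emph{inclusion}.
\begin{itemize}
\item[(A)] The groups $\ker(\pi_P)$ and $\ker(\pi_Q)$ act freely on $\Mor_\T(P,Q)$, and $\pi$ induces a bijection $\Mor_\T(P,Q)/\ker(\pi_P)\to\Hom_\F(P,Q)$.
\item[(B)] Each $\delta_{P,Q}$ is injective, and $\pi(\delta_{P,Q}(x))$ is conjugation by $x$.
\item[(C)] $\phi\,\delta_P(x)=\delta_Q(\cj{\phi}{x})\,\phi$ for all $\phi\in\Mor_\T(P,Q)$ and $x\in P$.
\item[(I)] $\delta_S(S)$ is a Sylow $p$-subgroup of $\Aut_\T(S)$.
\item[(II)] If $\phi\in\Iso_\T(P,Q)$, $P\unlhd P_1\leq S$, $Q\unlhd Q_1\leq S$ and $\phi\,\delta_P(P_1)\,\phi^{-1}\leq\delta_Q(Q_1)$, then $\psi\,\iota_P^{P_1}=\iota_Q^{Q_1}\phi$ for some $\psi\in\Mor_\T(P_1,Q_1)$.
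\end{itemize}
The structure functors and inclusions of all transporter systems are denoted by the same letters. If $\Gamma\subseteq\Delta$ is non-empty and $\F$-closed, then the full subcategory $\T|_\Gamma$ on $\Gamma$ is again a transporter system associated to $\F$.

\begin{lemma}[{\cite[Lemma~3.2, Proposition~3.4(a), Lemma~A.6]{OV}}]\label{L:OV}
In a transporter system $\T$, the following hold.
\begin{itemize}
\item[(a)] Every morphism $\phi$ is a monomorphism and an epimorphism. It is an isomorphism if and only if $\pi(\phi)$ is one.
\item[(b)] If $\phi\in\Mor_\T(P,Q)$, and $P_0\leq P$, $Q_0\leq Q$ are objects with $\cj{\phi}{P_0}\leq Q_0$, then there is a unique \emph{restriction} $\phi_0\in\Mor_\T(P_0,Q_0)$ with $\iota_{Q_0}^Q\phi_0=\phi\,\iota_{P_0}^P$.
\item[(c)] If an object $R$ is fully normalized, then $\delta_R(N_S(R))$ is a Sylow $p$-subgroup of $\Aut_\T(R)$.
\end{itemize}
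\end{lemma}

In particular, each morphism $\phi$ with source $P$ is uniquely an isomorphism $\phi^\circ\colon P\to\cj{\phi}{P}$ followed by an inclusion.

\begin{definition}
Let $\T$ and $\tT$ be transporter systems associated to fusion systems over $S$ and $\tS$. A \emph{homomorphism} $\alpha\colon\T\to\tT$ is a functor for which there is a group homomorphism $S\to\tS$, also denoted by $\alpha$, such that the functor sends each object $P$ to its image $\alpha(P)$, and
\[\alpha(\delta_{P,Q}(x))=\delta_{\alpha(P),\alpha(Q)}(\alpha(x))\quad\text{for all $P,Q\in\ob(\T)$ and $x\in N_S(P,Q)$.}\]
\end{definition}

By (B), the functor determines the group homomorphism. Apply $\alpha$ to (C), compare with (C) in $\tT$, and cancel the epimorphism $\alpha(\phi)$. This gives
\begin{equation}\label{E:Conj}
\cj{\alpha(\phi)}{\alpha(x)}=\alpha(\cj{\phi}{x})\quad\text{for all $\phi\in\Mor_\T(P,Q)$ and $x\in P$.}
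\end{equation}

\subsection{Linking systems}

A finite group $G$ has \emph{characteristic $p$} if $C_G(O_p(G))\leq O_p(G)$. Following \cite{He19}, a \emph{linking system} is a transporter system $\T$ associated to a saturated fusion system $\F$ such that $\F^{cr}\subseteq\ob(\T)$ and every $\Aut_\T(P)$ has characteristic $p$. The next observation is also from there \cite[Lemma~6.2]{He19}.

\begin{lemma}\label{L:Radical}
If $P\notin\F^{cr}$ is an object of a linking system $\T$, then $\delta_P(P)<O_p(\Aut_\T(P))$.
\end{lemma}

\begin{proof}
By (C), conjugation by an isomorphism $P\to R$ carries $\delta_P(P)$ to $\delta_R(R)$. In particular $\delta_P(P)\leq O_p(\Aut_\T(P))$. Suppose that equality holds. Then it holds for every $\F$-conjugate $R$ of $P$, so $\delta_R(R)$ contains its centralizer in $\Aut_\T(R)$. This centralizer contains $\delta_R(C_S(R))$, so $P$ is centric. By (C) it also contains $\ker(\pi_R)$. Thus $\Out_\F(P)\cong\Aut_\T(P)/\delta_P(P)$, and $P$ is radical, a contradiction.
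\end{proof}

An \emph{isomorphism} $\alpha\colon\T\to\tT$ of linking systems is an equivalence of categories which sends inclusions to inclusions and each $\delta_P(P)$ onto $\delta_{\alpha(P)}(\alpha(P))$. By \cite[Remark~2.4, Proposition~2.5]{GL21}, it is an invertible functor and a homomorphism in our sense, and the map $\alpha\colon S\to\tS$ is an isomorphism of the associated fusion systems. So the isomorphisms are precisely the homomorphisms which have an inverse homomorphism, and each $\alpha\in\Aut(\T)$ acts on $S$ as an element of $\Aut(\F)$. For sets $\Gamma$, $\tGamma$ of subgroups of $S$, $\tS$, let $\Iso(\T,\tT)_{\Gamma,\tGamma}$ be the set of isomorphisms with $\alpha(\Gamma)=\tGamma$.

\smallskip

We use the uniqueness theorem of \cite{Ch,Ol13} in the following form, which is a special case of \cite[Theorem~A(a)]{He19}. It can also be obtained from the case $\Delta=\F^c$ and \cite[Proposition~3.12]{BCGLO}.

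\begin{theorem}\label{T:Unique}
Let $\F$ be saturated, and let $\Delta$ be $\F$-closed with $\F^{cr}\subseteq\Delta\subseteq\F^c$. Then any two linking systems associated to $\F$ with object set $\Delta$ are isomorphic.
\end{theorem}

\subsection{Localities}\label{SS:Loc}

We refer to \cite[Section~2]{Ch} for partial groups, and use the left-handed conventions of \cite[Section~2]{GL21}. A \emph{locality} $(\L,\Delta,S)$ consists of a finite partial group $\L$ with product $\Pi\colon\D\to\L$, a maximal $p$-subgroup $S$, and a non-empty set $\Delta$ of subgroups of $S$ closed under $\L$-conjugacy and overgroups in $S$. It is required that $(f_n,\dots,f_1)\in\D$ if and only if there are $P_0,\dots,P_n\in\Delta$ with $\cj{f_i}{P_{i-1}}=P_i$ for all $i$. For $f\in\L$, the set $S_f$ of all $x\in S$ such that $\cj{f}{x}$ is defined and lies in $S$ is a member of $\Delta$ \cite[Proposition~2.11]{Ch}. The conjugation maps $S_f\to S$ generate the fusion system $\F_S(\L)$.

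\smallskip

A \emph{homomorphism} of partial groups is a map which sends words in the domain to words in the domain and preserves their products. It then preserves inverses and conjugates. An \emph{isomorphism} of localities is a homomorphism which has an inverse homomorphism and maps one object set onto the other. The subscript $\Gamma,\tGamma$ is used as for linking systems.

\smallskip

The category $\T_\Delta(\L)$ has object set $\Delta$. Its morphisms $P\to Q$ are the triples $(f,P,Q)$ with $P\leq S_f$ and $\cj{f}{P}\leq Q$, composed by multiplying first entries. With $\delta_{P,Q}(x)=(x,P,Q)$, it is a transporter system associated to $\F_S(\L)$ \cite[Proposition~A.3(a)]{Ch}. The automorphism group of $P$ is $N_\L(P)$, so $(\L,\Delta,S)$ is a \emph{linking locality} precisely when $\T_\Delta(\L)$ is a linking system.

\smallskip

Let $\Gamma\subseteq\Delta$ be non-empty and $\F_S(\L)$-closed. The \emph{restriction} $\L|_\Gamma=\{f\in\L\colon S_f\in\Gamma\}$ is a locality with object set $\Gamma$, whose domain consists of the words for which $P_0,\dots,P_n$ can be taken in $\Gamma$ \cite[Lemma~2.21(a)]{Ch}. If $P\in\Gamma$ and $x\in P\leq S_f$, then $(f,x,f^{-1})$ is such a word. Hence $\T_\Gamma(\L|_\Gamma)=\T_\Delta(\L)|_\Gamma$.

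\smallskip

For isomorphisms, the following lemma is part of \cite[Theorem~2.11]{GL21}.

\begin{lemma}\label{L:Dictionary}
Let $(\L,\Delta,S)$ and $(\tL,\tDelta,\tS)$ be localities. The rule
\[\gamma_*(f,P,Q)=(\gamma(f),\gamma(P),\gamma(Q))\]
defines a bijection $\gamma\mapsto\gamma_*$ from the homomorphisms $\gamma\colon\L\to\tL$ with $\gamma(\Delta)\subseteq\tDelta$ to the homomorphisms $\T_\Delta(\L)\to\T_{\tDelta}(\tL)$. It respects identities, composition and restriction to smaller object sets, and $\gamma_*$ agrees with $\gamma$ on $S$.
\end{lemma}

\begin{proof}
Clearly $\gamma_*$ is a homomorphism, and the last sentence holds. The values $\gamma_*(f,S_f,S)$ determine $\gamma$. Conversely, given a homomorphism $\alpha$ of the transporter systems, let $\gamma(f)$ be the first entry of $\alpha(f,S_f,S)$. Every morphism satisfies
\[\iota_Q^S\,(f,P,Q)=(f,S_f,S)\,\iota_P^{S_f},\]
and $\alpha$ preserves inclusions, so $\alpha(f,P,Q)=(\gamma(f),\alpha(P),\alpha(Q))$. Taking $f\in S$ shows that $\gamma$ and $\alpha$ agree on $S$. A word lies in $\D$ exactly when it lists the first entries of a chain of composable isomorphisms, and its product is then the first entry of the composite. As $\alpha$ is a functor, $\gamma$ is therefore a homomorphism, and $\gamma_*=\alpha$.
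\end{proof}

\section{Extensions of homomorphisms}\label{S:Ext}

\subsection{A monodromy lemma}

We call a preordered set $X$ \emph{conical} if there are an element $o\in X$ and order preserving maps $a,b\colon X\to X$ such that
\[x\geq a(x)\leq b(x)\geq o\quad\text{for all }x\in X.\]
A conical set is connected, and a preordered set with a least element is conical. A \emph{local system} $E$ on $X$ is a functor from $X$ to sets such that the map $E_{x,y}\colon E(x)\to E(y)$ is bijective for all $x\leq y$. A \emph{section} is a family of elements $s(x)\in E(x)$ with $E_{x,y}(s(x))=s(y)$ for all $x\leq y$. The first lemma is an elementary case of the familiar fact that local systems on a simply connected space are trivial.

\begin{lemma}\label{L:Monodromy}
Let $E$ be a local system on a conical set $X$, let $x_0\in X$ and let $e\in E(x_0)$. Then $E$ has exactly one section $s$ with $s(x_0)=e$.
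\end{lemma}

\begin{proof}
For $x\leq y$, we have a commutative diagram of bijections
\[\xymatrix{
E(o)\ar[r]\ar@{=}[d] & E(b(x))\ar[d] & E(a(x))\ar[l]\ar[r]\ar[d] & E(x)\ar[d]\\
E(o)\ar[r] & E(b(y)) & E(a(y))\ar[l]\ar[r] & E(y).
}\]
So the bijections $t_x\colon E(o)\to E(x)$ given by the rows satisfy $E_{x,y}t_x=t_y$, and $s(x)=t_x(t_{x_0}^{-1}(e))$ is a section as required. It is unique because $X$ is connected.
\end{proof}

The morphisms of a transporter system with a given source are preordered by setting $\phi\leq\phi'$ if $\phi'=\psi\phi$ for some morphism $\psi$. Such a $\psi$ is unique, since $\phi$ is an epimorphism.

\begin{lemma}\label{L:Cone}
Let $P$ be an object of a transporter system $\T$ with $\delta_P(P)<O_p(\Aut_\T(P))$. Then the set $X$ of non-isomorphisms with source $P$ is conical.
\end{lemma}

\begin{proof}
Let $\U$ be the poset of $p$-subgroups of $\Aut_\T(P)$ properly containing $\delta_P(P)$. For $\phi\colon P\to Q$ in $X$, put $P'=\cj{\phi}{P}$ and
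\[u(\phi)=(\phi^\circ)^{-1}\,\delta_{P'}(N_Q(P'))\,\phi^\circ.\]
As $P'<Q$, we have $P'<N_Q(P')$, so $u(\phi)\in\U$ by (C). Let $\psi\colon Q\to Q'$ be a morphism, and let $\psi_0$ be its restriction from $P'$ to $P''=\cj{\psi}{P'}$. Then $(\psi\phi)^\circ=\psi_0\phi^\circ$. Restricting (C) gives $\psi_0\,\delta_{P'}(x)\,\psi_0^{-1}=\delta_{P''}(\cj{\psi}{x})$ for $x\in N_Q(P')$. Hence $u(\phi)\leq u(\psi\phi)$, and $u\colon X\to\U$ preserves order.

\smallskip

Let $U\in\U$. By Lemma~\ref{L:OV}(c) and Sylow's theorem, there is an isomorphism $\theta\colon P\to R$, with $R$ fully normalized, such that $\theta U\theta^{-1}=\delta_R(W)$ for some $R<W\leq N_S(R)$. Put $v(U)=\iota_R^W\theta\in X$. Then $u(v(U))=U$. Moreover, for $\phi$ as above,
\begin{equation}\label{E:Adjoint}
U\leq u(\phi)\quad\Longrightarrow\quad v(U)\leq\phi.
\end{equation}
Indeed, in this case $\phi^\circ\theta^{-1}$ conjugates $\delta_R(W)$ into $\delta_{P'}(N_Q(P'))$. By (II) it extends to a morphism $\psi\colon W\to Q$, and $\psi\,v(U)=\phi$.

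\smallskip

If $U\leq U'$, then \eqref{E:Adjoint} with $\phi=v(U')$ shows that $v(U)\leq v(U')$. So $v$ preserves order. Now $O=O_p(\Aut_\T(P))$ lies in $\U$, as does $u(\phi)O$, and
\[\phi\;\geq\; v(u(\phi))\;\leq\; v(u(\phi)O)\;\geq\; v(O).\qedhere\]
\end{proof}

\subsection{The extension theorem}

\begin{theorem}\label{T:Ext}
Let $\T^+$ be a linking system associated to $\F$ with object set $\Delta^+$. Let $\Delta$ be $\F$-closed with $\F^{cr}\subseteq\Delta\subseteq\Delta^+$, and put $\T=\T^+|_\Delta$. Suppose that $\alpha\colon\T\to\tT$ is a homomorphism to a transporter system $\tT$ such that $\alpha(\Delta^+)\subseteq\ob(\tT)$. Then $\alpha$ has a unique extension to a homomorphism $\alpha^+\colon\T^+\to\tT$.
\end{theorem}

\begin{proof}
We can adjoin the members of $\Delta^+\setminus\Delta$ in layers of decreasing order, so we may assume that they all have the same order. For $P\in\Delta^+$, let $X_P$ be the preordered set of morphisms in $\T^+$ from $P$ to members of $\Delta$. If $P\in\Delta$, then $\id_P$ is a least element of $X_P$. Otherwise $X_P$ is the set of non-isomorphisms with source $P$, and Lemmas~\ref{L:Radical} and \ref{L:Cone} apply. So $X_P$ is conical in both cases.

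\smallskip

\emph{Step~1: We define $\alpha^+$.} For $\phi\colon P\to Q$ in $X_P$, let $E_P(\phi)$ be the set of morphisms $\alpha(P)\to\alpha(Q)$ in $\tT$ with image $\alpha(\cj{\phi}{P})$. The map $\eta\mapsto\eta^\circ$ identifies it with $\Iso_{\tT}(\alpha(P),\alpha(\cj{\phi}{P}))$. If $\psi$ is a morphism of $\T$ with source $Q$, then by \eqref{E:Conj}, $\alpha(\psi)$ restricts to an isomorphism $\alpha(\cj{\phi}{P})\to\alpha(\cj{\psi\phi}{P})$. So composition with $\alpha(\psi)$ is a bijection $E_P(\phi)\to E_P(\psi\phi)$, and $E_P$ is a local system on $X_P$. By Lemma~\ref{L:Monodromy}, it has a unique section $s_P$ taking $\iota_P^S$ to the inclusion. That is,
\begin{equation}\label{E:Section}
s_P(\iota_P^S)=\iota_{\alpha(P)}^{\alpha(S)}\quad\text{and}\quad s_P(\psi\phi)=\alpha(\psi)\,s_P(\phi).
\end{equation}
Now let $\phi\colon P\to Q$ be any morphism of $\T^+$. The image of $s_P(\iota_Q^S\phi)$ lies in $\alpha(Q)$, so there is a unique morphism $\alpha^+(\phi)\colon\alpha(P)\to\alpha(Q)$ with
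\begin{equation}\label{E:Def}
\iota_{\alpha(Q)}^{\alpha(S)}\,\alpha^+(\phi)=s_P(\iota_Q^S\phi).
\end{equation}

\emph{Step~2: We show that $\alpha^+$ is a homomorphism.} For $\phi\colon P\to Q$ in $\T^+$, we claim that
\begin{equation}\label{E:Mult}
s_Q(\chi)\,\alpha^+(\phi)=s_P(\chi\phi)\quad\text{for all }\chi\in X_Q.
\end{equation}
For $\chi=\iota_Q^S$ this is \eqref{E:Def}. Replacing $\chi$ by $\psi\chi$ composes both sides with the monomorphism $\alpha(\psi)$, so \eqref{E:Mult} holds for $\chi$ if and only if it holds for $\psi\chi$. As $X_Q$ is connected, the claim follows. Given $\phi'\colon Q\to R$, take $\chi=\iota_R^S\phi'$ in \eqref{E:Mult} and cancel $\iota_{\alpha(R)}^{\alpha(S)}$. This gives $\alpha^+(\phi')\alpha^+(\phi)=\alpha^+(\phi'\phi)$. Furthermore, for $x\in N_S(P,Q)$, \eqref{E:Section} yields
\[s_P(\iota_Q^S\,\delta_{P,Q}(x))=s_P(\delta_S(x)\,\iota_P^S)=\delta_{\alpha(S)}(\alpha(x))\,\iota_{\alpha(P)}^{\alpha(S)}=\iota_{\alpha(Q)}^{\alpha(S)}\,\delta_{\alpha(P),\alpha(Q)}(\alpha(x)).\]
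So $\alpha^+(\delta_{P,Q}(x))=\delta_{\alpha(P),\alpha(Q)}(\alpha(x))$. In particular, $\alpha^+$ preserves identities.

\smallskip

\emph{Step~3: We show that $\alpha^+$ is the unique extension of $\alpha$.} If $P\in\Delta$, then by \eqref{E:Conj}, $\phi\mapsto\alpha(\phi)$ is a section of $E_P$ satisfying \eqref{E:Section}. It therefore equals $s_P$, and \eqref{E:Def} gives $\alpha^+|_\T=\alpha$. Likewise, a homomorphism $\T^+\to\tT$ extending $\alpha$ agrees with $s_P$ on $X_P$ for every $P\in\Delta^+$. By \eqref{E:Def}, it equals $\alpha^+$.
\end{proof}

\begin{cor}\label{C:ExtL}
Let $(\L^+,\Delta^+,S)$ be a linking locality over $\F$, let $\Delta$ be $\F$-closed with $\F^{cr}\subseteq\Delta\subseteq\Delta^+$, and let $(\tL,\tDelta,\tS)$ be a locality. Then every homomorphism $\gamma\colon\L^+|_\Delta\to\tL$ with $\gamma(\Delta^+)\subseteq\tDelta$ extends uniquely to a homomorphism $\L^+\to\tL$.
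\end{cor}

\begin{proof}
Apply Theorem~\ref{T:Ext} to $\gamma_*$ and use Lemma~\ref{L:Dictionary}.
\end{proof}

\section{Isomorphisms and automorphisms}\label{S:Iso}

We first recover \cite[Theorems~5.1 and 5.2]{He20}, and then specialize to automorphisms.

\begin{theorem}[Linking system version]\label{T:IsoT}
Let $\T^+$ and $\tT^+$ be linking systems associated to $\F$ and $\tF$, with object sets $\Delta^+$ and $\tDelta^+$. Let $\T=\T^+|_\Delta$ and $\tT=\tT^+|_{\tDelta}$ be full subcategories which are linking systems associated to $\F$ and $\tF$. Then restriction is a bijection
\[\Iso(\T^+,\tT^+)_{\Delta,\tDelta}\longrightarrow\Iso(\T,\tT)_{\Delta^+,\tDelta^+}.\]
\end{theorem}

\begin{proof}
An element of the left hand side clearly restricts to an element of the right hand side. Let $\alpha\in\Iso(\T,\tT)_{\Delta^+,\tDelta^+}$. By Theorem~\ref{T:Ext}, $\alpha$ and $\alpha^{-1}$ extend uniquely to homomorphisms $\T^+\to\tT^+$ and $\tT^+\to\T^+$. The two composites of these extensions are the identity on $\T$ and on $\tT$. By the uniqueness in Theorem~\ref{T:Ext}, they are the identities of $\T^+$ and $\tT^+$. So $\alpha$ has exactly one preimage.
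\end{proof}

\begin{theorem}[Linking locality version]\label{T:IsoL}
Let $(\L^+,\Delta^+,S)$ and $(\tL^+,\tDelta^+,\tS)$ be linking localities over $\F$ and $\tF$. Let $\L=\L^+|_\Delta$ and $\tL=\tL^+|_{\tDelta}$ be restrictions which are linking localities over $\F$ and $\tF$. Then restriction is a bijection
\[\Iso((\L^+,\Delta^+,S),(\tL^+,\tDelta^+,\tS))_{\Delta,\tDelta}\longrightarrow\Iso((\L,\Delta,S),(\tL,\tDelta,\tS))_{\Delta^+,\tDelta^+}.\]
\end{theorem}

\begin{proof}
Lemma~\ref{L:Dictionary} identifies this map with the map in Theorem~\ref{T:IsoT} for the linking systems $\T_{\Delta^+}(\L^+)$ and $\T_{\tDelta^+}(\tL^+)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A2}]
Put $\Delta=\ob(\T)$ and $\Delta^+=\ob(\T^+)$. An automorphism of $\T$ or of $\T^+$ acts on $S$ as an element of $\Aut(\F)$, so it preserves both $\Delta$ and $\Delta^+$. If $\T=\T^+|_\Delta$, then Theorem~\ref{T:IsoT} therefore says that the restriction homomorphism $\Aut(\T^+)\to\Aut(\T)$ is bijective.

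\smallskip

In general, put $\Gamma=\Delta\cap\Delta^+\cap\F^c$. This set is $\F$-closed and $\Aut(\F)$-invariant, and it contains $\F^{cr}$. So $\T|_\Gamma$ and $\T^+|_\Gamma$ are linking systems associated to $\F$, and they are isomorphic by Theorem~\ref{T:Unique}. Together with the first paragraph, this gives
\[\Aut(\T)\cong\Aut(\T|_\Gamma)\cong\Aut(\T^+|_\Gamma)\cong\Aut(\T^+).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A1}]
Put $\T=\T_\Delta(\L)$ and $\T^+=\T_{\Delta^+}(\L^+)$. These are linking systems associated to $\F$, and Lemma~\ref{L:Dictionary} gives group isomorphisms $\Aut(\L,\Delta,S)\cong\Aut(\T)$ and $\Aut(\L^+,\Delta^+,S)\cong\Aut(\T^+)$. If $\L=\L^+|_\Delta$, then $\T=\T^+|_\Delta$, and these isomorphisms commute with restriction. Both assertions now follow from Theorem~\ref{T:A2}.
\end{proof}

\end{document}
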